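\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand\sO{{\mathcal O}}
\newcommand\sC{{\mathcal C}}
\newcommand\sD{{\mathcal D}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\sK{{\mathcal K}}
\newcommand\sM{{\mathcal M}}
\newcommand\sR{{\mathcal R}}
\newcommand\sT{{\mathcal T}}
\newcommand\sU{{\mathcal U}}
\newcommand\sW{{\mathcal W}}
\newcommand\PP{{\mathbb P}}
\newcommand\FF{{\mathbb F}}
\newcommand{\pic}[1]{{\rm Pic}^0(#1)}
\DeclareMathOperator{\coker}{coker}

\title[Optimal vanishing of weight one Koszul cohomology]{On the optimal vanishing range for weight one Koszul cohomology of abelian varieties}
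\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an ample line bundle on a complex abelian variety of dimension $n$. We show that $L^a$ satisfies property $(M_q)$ for all $q<2a^{n-1}$ as soon as $a\geq 6$, and that this is optimal for every $n$, $a$ and $h^0(L)$. The theorem of Aprodu and Lombardi gives $q<a(n-1)$. We also find the optimal bound for twists by inverses of nef line bundles.
\end{abstract}

\maketitle

Let $X$ be a complex abelian variety of dimension $n$, let $L$ be an ample line bundle on $X$, and set $r_a:=h^0(X,L^a)-1$. G. Pareschi \cite{Pa} proved that $L^a$ has property $(N_{a-3})$ for $a\geq 3$. This describes the first steps of the minimal resolution of $X$ in terms of $a$ alone. One would like an equally uniform description of the place where the linear syzygies stop. Recall that $L^a$ has \emph{property $(M_q)$} if $K_{p,1}(X,L^a)=0$ for all $p\geq r_a-q$. The problem is to find the largest $q$ which works for all $(X,L)$.

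M. Aprodu and L. Lombardi \cite[Theorem 2.4]{AL} obtained the first result in this direction. For $n\geq 3$ and $a\geq 2$, and for a line bundle $B$ such that $bL-B$ is ample for some $1\leq b\leq a$, they showed that $K_{p,1}(X,B;L^a)=0$ when $r_a-a(n-1)+b(1-\frac1a)\leq p\leq r_a-n$. This gives $(M_q)$ for $q<a(n-1)$. Bounds which are linear in $a$ were later found for other varieties by D. Basu \cite{Ba} and R. Dutta \cite{Du}. Building on the work of L. Ein and R. Lazarsfeld \cite{EL2}, J. Park \cite{P1,P2} proved that for a fixed polarized variety the best $q$ has order $a^{n-1}$ as $a\to\infty$. The constants in this asymptotic statement depend on the variety.

In this Note we determine the optimal uniform bound. We prove in Theorem \ref{main} that
$$K_{p,1}(X,L^a)\,=\,0\qquad\mbox{for all}\qquad p\,>\,r_a-2a^{n-1}$$
whenever $a\geq 2$ and $a\cdot h^0(X,L)\geq 6$. We also prove that if $a\geq 3$ and $B^{-1}$ is nef, then
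$$K_{p,1}(X,B;L^a)\,=\,0\qquad\mbox{for all}\qquad p\,>\,r_a-a^{n-1}.$$
Neither bound can be improved for any admissible value of $n$, $a$ and $h^0(X,L)$, Proposition \ref{sharp}. For the five remaining values of the pair $(a,h^0(X,L))$ we obtain a weaker untwisted bound, see Remark \ref{small}. Twists $B$ whose inverse is not nef are not treated.

The proof does not use the multiplication maps of \cite{AL}. We first bound the length of the linear strand by the dimension of the family of reducible hyperplane sections. This gives only about half of the required range for the extremal varieties, because it cannot distinguish a moving divisor from a divisor with a single section. It also falls short for Jacobian surfaces. To recover the full range we restrict a syzygy to a covering family of subvarieties and compute slopes on the parameter space. In this way we obtain an inequality for products, Proposition \ref{product}, and a bound for Jacobian surfaces, Proposition \ref{jacobian}.

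Several ideas are borrowed. The description of syzygies by alternating sections on products goes back to M. Green \cite{G2} and C. Voisin \cite{V}. Character sums are the classical tool for counting points in the fibers of a sum map, and the use of a Cohen--Macaulay complex in place of a Cohen--Macaulay ring is due to P. Roberts \cite{R}. The slope computations with Fourier--Mukai transforms are in the spirit of \cite{Pa}. All varieties are defined over $\mathbb C$, except for a reduction to finite fields in Lemma \ref{count}.

\section{Preliminaries}

\subsection{Divisors on abelian varieties}\label{divisors}
We refer to \cite[Chapters 3--5]{BL} for the following facts. Let $A$ be an ample line bundle on an abelian variety $X$ of dimension $n$, and let $D$ be an effective divisor. Let $x_1,\ldots,x_n\geq 0$ be the eigenvalues of the Hermitian form of $D$ with respect to that of $A$, and suppose that exactly $\nu$ of them are non-zero. Then $D$ is the pull-back of an ample divisor on a quotient $X/K$, where $K$ is an abelian subvariety of dimension $n-\nu$. We call $K$ the \emph{kernel} of $D$. The effective line bundles numerically equivalent to $D$ form a translate of $\pic{X/K}$, and they all have the same number of sections. Comparing coefficients in $\chi(tA+D)=h^0(X,A)\prod(t+x_i)$ we get
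\begin{equation}\label{RR}
h^0(X,D)\,h^0(K,A)\,=\,h^0(X,A)\prod_{x_i\neq 0}x_i,\qquad \frac{(D\cdot A^{n-1})}{(n-1)!}\,=\,h^0(X,A)\sum_i x_i .
\end{equation}
The last number is an integer. Every nef class contains an effective divisor.

We call $(X,L)$ \emph{indecomposable} if it is not of the form $(X_1\times X_2,L_1\boxtimes L_2)$ with $\dim X_i>0$. An abelian subvariety on which $L$ is principal always splits off. Hence, if $(X,L)$ is indecomposable, then
\begin{equation}\label{indec}
h^0(K,L)\,\geq\, 2\quad\mbox{for every abelian subvariety }\ 0\neq K\neq X.
\end{equation}

\subsection{Semistable bundles}
Semistability always means slope semistability. In characteristic zero it is preserved by duals, tensor products and exterior powers. On a principally polarized abelian variety $(X,\theta)$ we say that a bundle $\sE$ has \emph{slope} $\lambda\in\mathbb Q$ if $c_1(\sE)=\lambda\,{\rm rk}(\sE)\,\theta$. A bundle $\sE$ is \emph{semihomogeneous} if each translate of $\sE$ is of the form $\sE\otimes\alpha$ with $\alpha\in\pic X$. This property is also preserved by tensor products and exterior powers.

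\begin{theorem}[Caucci--Lahoz, Ein--Lazarsfeld, Kempf, Mukai]\label{stab}\
\begin{itemize}
\item[(i)] {\rm (\cite[Theorem 1.1]{CL})} If $L$ is ample on an abelian variety and $a\geq 2$, then the kernel of the evaluation map $H^0(L^a)\otimes\sO\to L^a$ is semistable with respect to $L$.
\item[(ii)] {\rm (\cite{EL1}; Kempf for degree $2g-1$)} The Picard bundles of degree at least $2g-1$ on the Jacobian of a smooth curve of genus $g$ are stable with respect to $\theta$.
\item[(iii)] {\rm (\cite{M1,M2})} Semihomogeneous bundles are semistable. On a principally polarized abelian variety, the Fourier--Mukai transform of a semihomogeneous bundle of slope $\lambda>0$ is a semihomogeneous bundle of slope $-1/\lambda$, placed in degree zero.
\end{itemize}
\end{theorem}

\subsection{Koszul cohomology and the end of the linear strand}
Let $Y$ be a smooth projective variety of positive dimension and $A$ an ample and globally generated line bundle. We set
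$$V:=H^0(Y,A),\qquad v:=\dim V,\qquad M_A:=\ker(V\otimes\sO_Y\to A),\qquad Q_A:=M_A^\vee .$$
For a line bundle $B$, the group $K_{p,1}(Y,B;A)$ is the cohomology of the Koszul complex
$$\wedge^{p+1}V\otimes H^0(B)\longrightarrow \wedge^pV\otimes H^0(A\otimes B)\longrightarrow\wedge^{p-1}V\otimes H^0(A^2\otimes B).$$
We omit $B$ when it is trivial. The space of cycles is $H^0(\wedge^pM_A\otimes A\otimes B)$. Since $\det M_A\simeq A^{-1}$, for $k\geq 0$ we have
\begin{equation}\label{Gk}
K_{v-1-k,1}(Y,B;A)\,\simeq\, G_k(Y,B;A):=\coker\big(\wedge^kV^\vee\otimes H^0(B)\to H^0(\wedge^kQ_A\otimes B)\big).
\end{equation}
We define
$$\kappa(Y,B;A):=\min\{k\geq 0\mid G_k(Y,B;A)\neq 0\},$$
with $\kappa=\infty$ if there is no such $k$. Thus $A$ has property $(M_q)$ if and only if $q<\kappa(Y,A)$.

Clearly $G_0=0$. On an elliptic curve $E$, the group $G_1(E,A)$ is the kernel of the map $H^1(A^{-1})\to V^\vee\otimes H^1(\sO_E)$, which is an isomorphism by Serre duality. Therefore
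\begin{equation}\label{elliptic}
\kappa(E,A)\geq 2,\qquad \kappa(E,B;A)\geq 1 .
\end{equation}

\begin{theorem}[Green, Green--Lazarsfeld, Lascoux]\label{classical}\
\begin{itemize}
\item[(i)] {\rm (\cite[Theorem (3.a.1)]{G1})} For any line bundle $N$ one has $H^0(\wedge^pM_A\otimes N)=0$ if $p\geq h^0(N)$.
\item[(ii)] {\rm (\cite[Appendix]{G1})} If $A\simeq A_1\otimes A_2$ with $h^0(A_i)\geq 2$, then $K_{p,1}(Y,A)\neq 0$ for $p=h^0(A_1)+h^0(A_2)-3$.
\item[(iii)] {\rm (see \cite[\S6.1]{W})} $K_{p,1}\big(\PP^{v_1-1}\times\PP^{v_2-1},\sO(1,1)\big)=0$ for $p\geq v_1+v_2-2$.
\end{itemize}
\end{theorem}

\section{Koszul cohomology groups of weight one}

\subsection{A sufficient condition for vanishing}
In this subsection $X$ is an abelian variety of dimension $n\geq 2$ and $A$ is ample and globally generated. We denote by $Z\subset|A|$ the closure of the set of divisors which are reducible or non-reduced. Let $R:=\bigoplus_{j\geq 0}H^0(X,A^j)$ and $\Gamma:={\rm Spec}\,R$. We let $s\in V$ act on $R^{\otimes m}$ as multiplication by the function
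$$(c_1,\ldots,c_m)\longmapsto s(c_1)+\cdots+s(c_m)$$
on $\Gamma^m$, and we denote by $T_m\subset\Gamma^m$ the common zero locus of these functions.

\begin{lemma}\label{count}
If $m\geq 2v/3$ and $m>\dim Z$, then $\dim T_m=(n+1)m-v$.
\end{lemma}

\begin{proof}
The set $T_m$ contains the vertex and is defined by $v$ equations, so only the upper bound needs a proof. We spread out the data over a finitely generated subring of $\mathbb C$ and reduce modulo a general maximal ideal. This preserves the dimensions of $T_m$ and $Z$, and the fact that the divisors outside $Z$ are geometrically integral.

Let $\FF$ be a finite extension of the residue field, with $\ell$ elements, and let $\psi$ be a non-trivial additive character of $\FF$. By orthogonality of characters,
$$\#T_m(\FF)=\ell^{-v}\sum_{s\in V(\FF)}S(s)^m,\qquad\mbox{where}\quad S(s):=\sum_{c\in\Gamma(\FF)}\psi(s(c)).$$
We have $S(0)=O(\ell^{n+1})$. Let now $s\neq 0$ have divisor $D_s$. The complement of the vertex in $\Gamma$ is a $\mathbb G_m$-bundle over $X$, and $s$ is linear on its fibers. Summing along the fibers gives
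$$S(s)=1+\ell\cdot\#D_s(\FF)-\#X(\FF).$$
By the Lang--Weil estimates \cite{LW} this is $O(\ell^n)$ in all cases, and it is $O(\ell^{n-1/2})$ if $D_s$ is geometrically integral. The constants are independent of $s$ and $\FF$. There are $O(\ell^{\dim Z+1})$ sections with $D_s\in Z$. Hence
$$\#T_m(\FF)=O\Big(\ell^{(n+1)m-v}\big(1+\ell^{\dim Z+1-m}+\ell^{v-3m/2}\big)\Big)=O\big(\ell^{(n+1)m-v}\big).$$
Since this holds for all $\FF$, a second application of \cite{LW} gives the bound on $\dim T_m$.
\end{proof}

\begin{lemma}\label{criterion}
If $m\geq 2v/3$ and $m>\dim Z$, then $K_{m-1,1}(X,A)=0$, and $K_{m,1}(X,B;A)=0$ for all non-trivial $B\in\pic X$.
\end{lemma}

\begin{proof}
For $\alpha\in\pic X$ consider the complex of graded $R$-modules
$$\sM:=\bigoplus_{j\geq 0}{\bf R}\Gamma(X,A^j\otimes\alpha),$$
represented by \v Cech complexes. We call the grading by $j$ the \emph{internal degree}. The cohomology of $\sM$ is finitely generated over $R$. Let $\mathsf K$ be the Koszul complex of $V$ acting on $\sM^{\otimes m}$, with $\wedge^iV$ placed in cohomological degree $-i$. We claim that
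\begin{equation}\label{acyclic}
H^i(\mathsf K)=0\quad\mbox{for}\quad i<0.
\end{equation}

The local cohomology of $\sM$ at the vertex is $H^i_{\mathfrak m}(\sM)=\bigoplus_{j<0}H^{i-1}(X,A^j\otimes\alpha)$, which vanishes unless $i=n+1$. By the K\"unneth formula, the local cohomology of $\sM^{\otimes m}$ at the vertex of $\Gamma^m$ is concentrated in degree $N:=(n+1)m$. By Lemma \ref{count}, a basis $f_1,\ldots,f_v$ of $V$ extends to a homogeneous system of parameters $f_1,\ldots,f_N$ of $R^{\otimes m}$. Let $\mathsf K_l$ be the Koszul complex of $f_1,\ldots,f_l$ on $\sM^{\otimes m}$. The cohomology of $\mathsf K_N$ is supported at the vertex. So $\mathsf K_N$ is quasi-isomorphic to the Koszul complex of $f_1,\ldots,f_N$ on $H^N_{\mathfrak m}(\sM^{\otimes m})[-N]$, which lies in non-negative degrees. Moreover $H^i(\mathsf K_{l-1})/f_lH^i(\mathsf K_{l-1})$ injects into $H^i(\mathsf K_l)$. Now \eqref{acyclic} follows from the graded Nakayama lemma by descending induction on $l$.

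The symmetric group $\mathfrak S_m$ acts on $\mathsf K$, with the usual sign rule for tensor products of complexes. Take first $\alpha=\sO_X$. Then $H^0(\sM)=R$, while for $j>0$ the module $H^j(\sM)=H^j(X,\sO_X)$ lies in internal degree zero. Consider the sign-isotypic part of internal degree $m$ of the spectral sequence
$$E_1^{-i,j}=\wedge^iV\otimes H^j(\sM^{\otimes m})\ \Longrightarrow\ H^{j-i}(\mathsf K).$$
A product of $m$ homogeneous classes of total internal degree $m-i$ has at least $i$ factors of internal degree zero. If its cohomological degree is at most $i-2$, then two of these factors are constants, so the product is fixed by a transposition. Therefore our part of $E_1^{-i,j}$ vanishes for $j\leq i-2$. It follows that our part of $E_2^{-1,0}$ is not hit by any differential, and so it is zero by \eqref{acyclic}.

Put $p=m-1$. The group just shown to vanish is the kernel of
$$V\otimes(\wedge^mR)_{m-1}\longrightarrow(\wedge^mR)_m .$$
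Here $(\wedge^mR)_{m-1}=1\wedge(\wedge^pV)$ and $(\wedge^mR)_m\simeq\wedge^{p+1}V\oplus(\wedge^{p-1}V\otimes R_2)$. The first component of the map is the exterior product, and the second one is the Koszul differential. In characteristic zero, the exterior product maps the space of Koszul boundaries isomorphically onto $\wedge^{p+1}V$. Hence the kernel is isomorphic to $K_{p,1}(X,A)$, and the first assertion follows.

For the second assertion we apply \eqref{acyclic} to the line bundle $A\otimes B$, with $\alpha=B^{-1}$. This is allowed because $A\otimes B$ is a translate of $A$. Since $B^{-1}$ has no cohomology, $\sM$ is now quasi-isomorphic to the module $V\oplus H^0(A^2\otimes B)\oplus\cdots$, which starts in internal degree one. The sign-isotypic part of internal degree $m+1$ of $H^{-1}(\mathsf K)$ is then the kernel of
$$H^0(A\otimes B)\otimes\wedge^mV\longrightarrow H^0(A^2\otimes B)\otimes\wedge^{m-1}V,$$
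that is, $K_{m,1}(X,B;A)$.
\end{proof}

\subsection{Restriction to a family of subvarieties}\label{families}
Let $Y$ be a smooth projective variety, $A$ ample and globally generated, and $B$ a line bundle. Let $\pi:\sC\to S$ be a smooth projective family of subvarieties $C_t\subset Y$ over a smooth variety $S$. We use the same symbol for a bundle on $Y$ and for its pull-back to $\sC$. Assume that $V\to H^0(C_t,A)$ is surjective and of constant rank for all $t$. We get an exact sequence of vector bundles
$$0\longrightarrow\sW\longrightarrow V\otimes\sO_S\longrightarrow\sU\longrightarrow 0,\qquad \sU:=\pi_*A.$$
Set $Q_\pi:=\pi^*\sU^\vee/A^{-1}$, and define
\begin{align*}
\sR_k&:=\coker\big(\wedge^kV^\vee\otimes\pi_*B\to\pi_*(\wedge^kQ_A\otimes B)\big),\\
\sG_j&:=\coker\big(\wedge^j\sU^\vee\otimes\pi_*B\to\pi_*(\wedge^jQ_\pi\otimes B)\big).
\end{align*}

\begin{lemma}\label{filtration}\
\begin{itemize}
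\item[(i)] The sheaf $\sR_k$ has a filtration with quotients $\sG_j\otimes\wedge^{k-j}\sW^\vee$, for $0\leq j\leq k$.
\item[(ii)] The kernel of $\wedge^kV^\vee\otimes\sO_S\to\pi_*\wedge^kQ_A$ consists of the local sections $\eta$ such that $\eta\wedge\sU^\vee=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $V^\vee\otimes\sO_{\sC}\to Q_A$ sends $\pi^*\sU^\vee$ onto $Q_\pi$, and it induces the identity on the quotients $\pi^*\sW^\vee$. So it respects the induced filtrations of the exterior powers. A local splitting of $V\otimes\sO_S\to\sU$ splits both filtrations compatibly, which proves (i). For (ii), a form vanishes in the fiber of $\wedge^kQ_A$ at $x$ if and only if its product with the evaluation functional at $x$ is zero. These functionals span the fiber of $\sU^\vee$ at $t$ when $x$ runs through $C_t$.
\end{proof}

Our first application concerns products.

\begin{prop}\label{product}
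For $i=1,2$ let $A_i$ be ample and globally generated on a smooth projective variety $Y_i$ of positive dimension, and let $B_i\in\pic{Y_i}$. Set $v_i:=h^0(A_i)$ and $\kappa_i:=\kappa(Y_i,B_i;A_i)$. If $M_{A_2}$ is semistable with respect to some polarization, then
$$\kappa(Y_1\times Y_2,B_1\boxtimes B_2;A_1\boxtimes A_2)\ \geq\ \min\Big\{\kappa_1v_2,\ v_1\kappa_2,\ \frac{v_1v_2}{2}\Big\}.$$
\end{prop}

\begin{proof}
Write $Y$, $A$, $B$ for the three products and $V_i:=H^0(A_i)$. Let $k$ be smaller than the minimum. We have to show that $G_k(Y,B;A)=0$.

We apply Lemma \ref{filtration} to the projection $\pi:Y\to Y_2$. Here $\sU=V_1\otimes A_2$, $\sW=V_1\otimes M_{A_2}$ and $Q_\pi=Q_{A_1}\boxtimes A_2^{-1}$. So the quotients of the filtration of $\sR_k$ are
$$G_j(Y_1,B_1;A_1)\otimes A_2^{-j}\otimes B_2\otimes\wedge^{k-j}(V_1^\vee\otimes Q_{A_2}).$$
They vanish for $j<\kappa_1$. The non-zero ones are semistable, and the ratio of their degree to their rank is
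$$\Big(\frac{k-j}{v_2-1}-j\Big)\deg A_2\,=\,\frac{k-jv_2}{v_2-1}\,\deg A_2\,<\,0 .$$
Hence $H^0(\sR_k)=0$. If $B_1$ is non-trivial, then $\pi_*B=0$. In this case $H^0(\wedge^kQ_A\otimes B)=H^0(\sR_k)=0$ and we are done.

Suppose that $B_1$ is trivial. Let $Y':=\PP^{v_1-1}\times Y_2$, with projection $\pi':Y'\to Y_2$, and let $A':=\sO(1)\boxtimes A_2$. The system $|A_1|$ defines a morphism $Y\to Y'$ which identifies $H^0(A')$ with $V$ and pulls $Q_{A'}$ back to $Q_A$. Consider
$$\wedge^kV^\vee\otimes B_2\longrightarrow\pi'_*(\wedge^kQ_{A'})\otimes B_2\longrightarrow\pi_*(\wedge^kQ_A)\otimes B_2 .$$
The first map is surjective by Lemma \ref{filtration} (i), because all the groups $G_j(\PP^{v_1-1},\sO(1))$ vanish. By Lemma \ref{filtration} (ii), it has the same kernel as the composition. So the second map is injective with cokernel $\sR_k$, and therefore
$$G_k(Y,B;A)\,\simeq\, G_k(Y',\pi'^*B_2;A').$$

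We now repeat the argument for the projection $Y'\to\PP^{v_1-1}$. This is possible because $M_{\sO(1)}=\Omega^1(1)$ is stable and $k<v_1\kappa_2$. If $B_2$ is non-trivial, our group vanishes. Otherwise it is isomorphic to $G_k(\PP^{v_1-1}\times\PP^{v_2-1},\sO(1,1))$. By Theorem \ref{classical} (iii), this is zero for $k<v_1v_2-v_1-v_2+2$. The last number is at least $v_1v_2/2$, since $(v_1-2)(v_2-2)\geq 0$.
\end{proof}

The second application uses the translates of a theta divisor.

\begin{prop}\label{jacobian}
Let $X$ be the Jacobian of a smooth curve $C$ of genus two, and let $A$ be a line bundle of class $a\theta$ with $a\geq 3$. Then $\kappa(X,A)\geq 2a$.
\end{prop}

\begin{proof}
Fix $k\leq 2a-1$ and embed $C$ in $X$ as a theta divisor. We apply the construction above to the family of translates $C_t=C+t$, so that $\sC=C\times X$ and $S=X$, with $B=\sO_X$. The bundle $A_t:=A|_{C_t}$ has degree $2a$, and $H^1(X,A(-C_t))=0$. Hence the restriction maps are surjective and $\sU$ has rank $2a-1$.

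The bundle $\sW$ is the direct image under $(x,t)\mapsto t$ of $p_1^*A\otimes\delta^*\sO_X(-C)$, where $\delta(x,t)=x-t$. So it is the Fourier--Mukai transform of a line bundle of class $(a-1)\theta$, twisted by a line bundle of class $-\theta$. Therefore $\sW$ is semihomogeneous of slope $-a/(a-1)$. We claim that
\begin{equation}\label{claim}
H^0\big(X,\sG_j\otimes\wedge^{k-j}\sW^\vee\big)=0\quad\mbox{for}\quad 0\leq j\leq k.
\end{equation}

Assume this for the moment. Then $H^0(\sR_k)=0$. So the pull-back to $\sC$ of any $F\in H^0(X,\wedge^kQ_A)$ is a section of the image of $\wedge^kV^\vee\otimes\sO_X\to\pi_*\wedge^kQ_A$. By Lemma \ref{filtration} (ii), the kernel of this map is zero if $k<2a-1$, and it is the anti-ample line bundle $\det\sU^\vee\simeq\det\sW$ if $k=2a-1$. In both cases its $H^1$ vanishes. Hence $F$ comes from $\wedge^kV^\vee$, and $G_k(X,A)=0$.

We now prove \eqref{claim}. Since $\sG_0=0$ and $Q_\pi$ has rank $2a-2$, we may assume $1\leq j\leq 2a-2$. Consider the exact sequence
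$$0\longrightarrow\wedge^{j-1}Q_\pi\otimes A^{-1}\longrightarrow\pi^*\wedge^j\sU^\vee\longrightarrow\wedge^jQ_\pi\longrightarrow 0 .$$
On the fiber over $t$ its first term is $\wedge^{2a-1-j}M_{A_t}$, which has no sections. By Serre duality we get
\begin{equation}\label{h1}
H^1\big(C,\wedge^{j-1}M_{A_t}\otimes A_t\otimes\omega_C\big)=0,
\end{equation}
and $\sG_j\simeq\sK_j^\vee$, where
$$\sK_j:=\coker\big(\wedge^j\sU\otimes H^0(\omega_C)\longrightarrow\pi_*(\wedge^{j-1}Q_\pi^\vee\otimes A\otimes\omega_C)\big).$$
As $H^1(A_t\otimes\omega_C^{-1})=0$, the base point free pencil trick gives $\sK_1=0$. From now on $j\geq 2$.

We describe $\sK_j$ on the symmetric product $C^{(j)}$, following \cite{V} and \cite[\S1]{EL3}. Let $\sD_t$ be the determinant of the tautological bundle of rank $j$ attached to $A_t$. The tautological bundle attached to $\omega_C$ is $\Omega^1_{C^{(j)}}$. Since $A_t$ and all the bundles $A_t(-x)$ are non-special, $\sD_t$ has no higher cohomology, and there are natural isomorphisms
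$$H^0(\sD_t)\simeq\wedge^jH^0(A_t),\qquad H^i\big(\Omega^1_{C^{(j)}}\otimes\sD_t\big)\simeq H^i\big(C,\wedge^{j-1}M_{A_t}\otimes A_t\otimes\omega_C\big).$$
The second one is obtained by passing to $C\times C^{(j-1)}$ and projecting to $C$. These isomorphisms hold in families, and they turn the map defining $\sK_j$ into the multiplication by $H^0(\Omega^1_{C^{(j)}})=H^0(\omega_C)$.

The sum map $u:C^{(j)}\to X$ is surjective, so there is an exact sequence
$$0\longrightarrow H^0(\omega_C)\otimes\sO\longrightarrow\Omega^1_{C^{(j)}}\longrightarrow\Omega^1_u\longrightarrow 0 .$$
Let $\sD$ be the line bundle on $C^{(j)}\times X$ formed by the $\sD_t$. By \eqref{h1}, the sheaves $\Omega^1_u\otimes\sD_t$ have no higher cohomology. Hence $\sK_j\simeq{\bf R}p_{2*}(p_1^*\Omega^1_u\otimes\sD)$, and this is a vector bundle.

Let $\Lambda:=\mu^*A\otimes p_1^*A^{-1}\otimes p_2^*A^{-1}$ on $X\times X$, where $\mu$ is the group law. Twisting a line bundle on a curve changes the determinant of its tautological bundle by the norm of the twist. Together with the theorem of the cube, this gives
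$$\sD\,\simeq\, p_1^*\sD_0\otimes(u\times{\rm id})^*\Lambda\otimes p_2^*A^j.$$
By Serre duality and the projection formula, the group in \eqref{claim} is dual to
$$H^2\big(X,\sK_j\otimes\wedge^{k-j}\sW\big)\,\simeq\, H^2(X,\sF\otimes\sT),$$
where
$$\sF:={\bf R}u_*(\Omega^1_u\otimes\sD_0),\qquad \sT:={\bf R}p_{1*}\big(\Lambda\otimes p_2^*(A^j\otimes\wedge^{k-j}\sW)\big).$$
The bundle $A^j\otimes\wedge^{k-j}\sW$ is semihomogeneous of slope $a(aj-k)/(a-1)$. This is positive because $k<2a\leq aj$. By Theorem \ref{stab} (iii), $\sT$ is a semihomogeneous vector bundle of slope $-a(a-1)/(aj-k)$. Here we use that $\sT$ is the pull-back of the Fourier--Mukai transform under multiplication by $a$, which multiplies slopes by $a^2$.

If $j=2$, then $u$ contracts the canonical pencil $\PP^1\subset C^{(2)}$ and is an isomorphism elsewhere. Moreover $\Omega^1_u\otimes\sD_0\simeq\sO_{\PP^1}(2a-5)$. So $\sF$ is a sheaf supported at a point, and $H^2(\sF\otimes\sT)=0$.

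If $j\geq 3$, then $u$ is a projective bundle. Let $\sO(1)$ be the line bundle of the divisor $x_0+C^{(j-1)}$, for a point $x_0\in C$. Then $\sE:=u_*\sO(1)$ is the dual of a Picard bundle, and it has rank $j-1$ and first Chern class $\theta$. The class of $\sD_0$ is $e\,c_1(\sO(1))+\theta$, where $e:=2a-1-j\geq 1$ \cite[Chapters VII and VIII]{ACGH}. Therefore $\sF$ is the kernel of $\sE\otimes S^{e-1}\sE\to S^e\sE$, twisted by a line bundle of class $\theta$. This kernel is a direct summand of $\sE^{\otimes e}$. By Theorem \ref{stab} (ii), $\sF$ is either zero or semistable of slope $\frac e{j-1}+1=\frac{2(a-1)}{j-1}$. In the latter case $\sF\otimes\sT$ is semistable of slope
$$(a-1)\Big(\frac2{j-1}-\frac a{aj-k}\Big)=\frac{(a-1)\big(a(j+1)-2k\big)}{(j-1)(aj-k)}\,>\,0 .$$
Hence $H^2(\sF\otimes\sT)={\rm Hom}(\sF\otimes\sT,\sO_X)^\vee=0$.
\end{proof}

\subsection{Powers of an ample line bundle}
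We can now state the main result.

\begin{theorem}\label{main}
Let $L$ be an ample line bundle on an abelian variety $X$ of dimension $n\geq 1$. Let $a\geq 2$ and set $r_a:=h^0(X,L^a)-1$.
\begin{itemize}
\item[(i)] If $a\cdot h^0(X,L)\geq 6$, then
$$K_{p,1}(X,L^a)\,=\,0\qquad\mbox{for all}\qquad p\,>\,r_a-2a^{n-1}.$$
If $a\cdot h^0(X,L)\leq 5$, the same holds for those $p$ which also satisfy $p+1\geq\frac23(r_a+1)$.
\item[(ii)] If $a\geq 3$ and $B$ is a line bundle such that $B^{-1}$ is nef, then
$$K_{p,1}(X,B;L^a)\,=\,0\qquad\mbox{for all}\qquad p\,>\,r_a-a^{n-1}.$$
\end{itemize}
\end{theorem}

For the rest of the paper we write
$$A:=L^a,\qquad d:=h^0(X,L),\qquad w:=a^{n-1},\qquad v=r_a+1=adw.$$
The proof needs an estimate for the locus $Z\subset|A|$.

\begin{lemma}\label{numerical}
Let $(X,L)$ be indecomposable of dimension $n\geq 2$, and let $a\geq 2$. Then $g:=v-\dim Z$ satisfies one of the following conditions:
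$$g\geq 2w;\qquad\quad g>v/3;\qquad\quad (n,d)=(2,1)\ \mbox{ and }\ g\geq 2a-2 .$$
\end{lemma}

\begin{proof}
Consider the divisors $D_1+D_2\in|A|$ with $D_i$ effective and non-zero. Only finitely many numerical classes occur, so we fix the classes of the $D_i$. Let $K_i$ be the kernel of $D_i$ and $h_i:=h^0(X,D_i)$. Let $x_1,\ldots,x_n\in[0,1]$ be the eigenvalues of $D_1$ with respect to $A$, so that those of $D_2$ are the $1-x_i$. Up to exchanging $D_1$ and $D_2$, we have $\sigma:=\sum x_i\leq n/2$. Let $\nu$ be the number of non-zero $x_i$. By \S\ref{divisors}, our family has dimension at most $h_1+h_2-2+\nu$. So it is enough to check that
$$g':=v-h_1-h_2+2-\nu$$
satisfies one of the three conditions. We will use that
\begin{equation}\label{nu}
\nu-2\leq n-2\leq w/4 .
\end{equation}
By \eqref{RR} we have $v\sigma=ew$, where $e:=(D_1\cdot L^{n-1})/(n-1)!$ is a positive integer. By \eqref{RR} and \eqref{indec},
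\begin{equation}\label{quarter}
h_i\leq v/4\quad\mbox{if}\quad K_i\neq 0 .
\end{equation}
Moreover, \eqref{RR} and the inequality of arithmetic and geometric means give
\begin{equation}\label{amgm}
h_1\leq v\,(\sigma/\nu)^\nu,\qquad\mbox{and}\qquad h_2\leq v\,(1-\sigma/\nu)^\nu\ \mbox{ if }K_2=0.
\end{equation}
For $\nu\geq 2$ the function $\varphi(t):=(t/\nu)^\nu+(1-t/\nu)^\nu$ is decreasing on $[0,\nu/2]$, and for $0\leq t\leq 1$ it satisfies
\begin{equation}\label{phi}
\varphi(t)\,\leq\,\frac{t^2}{2\nu}+1-t+\frac{\nu-1}{2\nu}\,t^2\,=\,1-t+\frac{t^2}2 .
\end{equation}

\emph{Case 1: $\sigma\geq 1$.} We show that $h_1+h_2\leq v/2$. First, $h_1\leq v/4$. This follows from \eqref{quarter} if $K_1\neq 0$, and from \eqref{amgm} with $\nu=n$ otherwise. If $K_2\neq 0$ we conclude by \eqref{quarter}. If $K_2=0$, then all $x_i<1$, so $\nu\geq 2$. In this case \eqref{amgm} gives $h_2\leq v/4$ when $\sigma\geq\nu/2$, and it gives $h_1+h_2\leq v\varphi(1)\leq v/2$ when $\sigma\leq\nu/2$. Now \eqref{nu} yields $g'\geq v/2-v/8>v/3$.

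In the remaining cases $\sigma<1$, and hence $K_2=0$.

\emph{Case 2: $\sigma<1$ and $\nu=1$.} By \eqref{RR} we have $h_2=v-ew$ and $h_1h^0(K_1,L)=e$. So $e\geq 2$ and $h_1\leq e/2$ by \eqref{indec}. Thus $g'\geq ew-e/2+1\geq 2w$.

\emph{Case 3: $\sigma<1$, $\nu\geq 2$ and $e\geq 3$.} Then $3/(ad)\leq\sigma<1$, so $ad\geq 4$. From \eqref{nu}, \eqref{amgm} and \eqref{phi} we get
$$g'\,\geq\, v\Big(\sigma-\frac{\sigma^2}2\Big)-\frac w4\,\geq\, w\Big(\frac{11}4-\frac9{2ad}\Big).$$
This is at least $2w$ if $ad\geq 6$. It is greater than $adw/3=v/3$ if $ad$ is $4$ or $5$.

\emph{Case 4: $\sigma<1$, $\nu\geq 2$ and $e\leq 2$.} Since $\sum ax_i=e/d$, formula \eqref{RR} gives
$$1\,\leq\, h_1\,h^0(K_1,L)\,=\,d\prod_{x_i\neq 0}ax_i\,\leq\, d\Big(\frac e{d\nu}\Big)^\nu\,\leq\,1 .$$
So equality holds throughout. This forces $e=\nu=2$ and $d=1$, and $K_1=0$ by \eqref{indec}. Therefore $n=2$ and $x_1=x_2=1/a$, and $g'=a^2-1-(a-1)^2=2a-2$.
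\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) We prove by induction on $n$ that
\begin{equation}\label{star}
\kappa(X,A)\geq 2a^{n-1}\qquad\mbox{or}\qquad\kappa(X,A)>v/3 .
\end{equation}
By \eqref{Gk}, this gives $K_{p,1}(X,A)=0$ whenever $p>r_a-2a^{n-1}$ and $p+1\geq 2v/3$. If $ad\geq 6$, the second inequality follows from the first. So \eqref{star} implies (i).

The case $n=1$ is \eqref{elliptic}. Suppose that $(X,L)=(X_1\times X_2,L_1\boxtimes L_2)$ with $n_i:=\dim X_i>0$. By Theorem \ref{stab} (i), Proposition \ref{product} applies to $A_i=L_i^a$, and we use its notation. By induction, $\kappa_1\geq 2a^{n_1-1}$ or $\kappa_1>v_1/3$. Since $v_2\geq a^{n_2}$, we get $\kappa_1v_2\geq 2a^{n-1}$ or $\kappa_1v_2>v/3$. The same holds for $v_1\kappa_2$, and $v_1v_2/2>v/3$. Hence \eqref{star} holds.

Suppose now that $(X,L)$ is indecomposable and $n\geq 2$. If $(n,d)=(2,1)$, then $(X,L)$ is the Jacobian of a smooth curve of genus two \cite[\S11.8]{BL}. For $a\geq 3$ this case is settled by Proposition \ref{jacobian}. In all the other cases Lemma \ref{numerical} gives $g\geq 2w$ or $g>v/3$, because $2a-2>a^2/3$ for $a=2$. By Lemma \ref{criterion}, applied with $m=v-k$, the group $G_k(X,A)$ can be non-zero only if $k>v/3$ or $k\geq g$. This proves \eqref{star}.

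(ii) Assume first that $B\in\pic X$. We prove by induction on $n$ that $\kappa(X,B;A)\geq w$. The case $n=1$ is \eqref{elliptic}. The decomposable case follows from Proposition \ref{product} as above, since $v/2\geq w$. Let $(X,L)$ be indecomposable with $n\geq 2$. As $a\geq 3$, we have $v/3\geq w$. If $B$ is trivial we conclude by \eqref{star}. Otherwise, note that each of the three conditions of Lemma \ref{numerical} implies $g>w$. So every $p\geq v-w$ satisfies $p\geq 2v/3$ and $p>\dim Z$. Lemma \ref{criterion} then gives $K_{p,1}(X,B;A)=0$.

Assume finally that $B^{-1}$ is nef and not numerically trivial. By Theorem \ref{classical} (i), it suffices to show that $h^0(A\otimes B)\leq v-w$. We may suppose that $A\otimes B$ is effective, so that the eigenvalues $x_i$ of $B^{-1}$ with respect to $A$ lie in $[0,1]$. If one of them equals $1$, then \eqref{RR} gives $h^0(A\otimes B)\leq v/a\leq v-w$. Otherwise $h^0(A\otimes B)=v\prod(1-x_i)$. Applying \eqref{RR} to an effective divisor in the class of $B^{-1}$, we find $d\prod_{x_i\neq 0}ax_i\geq 1$. So some $x_i$ is at least $1/(ad)$, and $h^0(A\otimes B)\leq v\big(1-\frac1{ad}\big)=v-w$.
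\end{proof}

In terms of property $(M_q)$, the power of $L$ that is needed grows like $q^{1/(n-1)}$. In \cite{AL} it grows linearly in $q$.

\begin{cor}\label{Mq}
Let $L$ be an ample line bundle on an abelian variety of dimension $n\geq 2$. Then $L^a$ satisfies $(M_q)$ for all
$$a\,\geq\,\max\Big\{6,\ \Big(\frac{q+1}2\Big)^{1/(n-1)}\Big\}.$$
\end{cor}

\begin{proof}
We have $q<2a^{n-1}$, so Theorem \ref{main} (i) applies.
\end{proof}

\subsection{Optimality}
The following examples exist for all $n$, $a$ and $d$.

\begin{prop}\label{sharp}
Let $X=E\times Y$ and $L=L_E\boxtimes\Theta$, where $L_E$ has degree $d$ on the elliptic curve $E$, and $(Y,\Theta)$ is principally polarized of dimension $n-1$. Let $F:=\{0\}\times Y$ and $a\geq 2$.
\begin{itemize}
\item[(i)] If $ad\geq 4$, then $K_{p,1}(X,L^a)\neq 0$ for $p=r_a-2a^{n-1}$.
\item[(ii)] $K_{p,1}(X,\sO_X(-F);L^a)\neq 0$ for $p=r_a-a^{n-1}$.
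\end{itemize}
\end{prop}

\begin{proof}
We have $h^0(2F)=2$ and $h^0(A(-2F))=(ad-2)w=v-2w\geq 2$. So (i) follows from Theorem \ref{classical} (ii). For (ii), the subspace $W:=H^0(A(-F))$ of $V$ has dimension $v-w=p+1$. The image of $\wedge^{p+1}W$ in $\wedge^pV\otimes W$ is a non-zero space of Koszul cycles. There are no boundaries, since $H^0(\sO_X(-F))=0$.
\end{proof}

\begin{rmk}\label{small}
There are five pairs $(a,d)$ with $a\geq 2$ and $ad\leq 5$.

For $(2,1)$ and $(3,1)$, the vanishing for all $p>r_a-2a^{n-1}$ is false when $n\geq 2$. Indeed, in the example above, the decomposition $A=L_E^a\boxtimes\Theta^a$ gives $K_{p,1}(X,A)\neq 0$ for $p=a^{n-1}+a-3$.

For $(2,2)$, $(4,1)$ and $(5,1)$, it holds on products of elliptic curves. Indeed, \eqref{elliptic} and Proposition \ref{product} give $\kappa(X,A)/v\geq\min\{\frac2{ad},\frac12\}=\frac2{ad}$ by induction. By semicontinuity it holds for the general polarized abelian variety of each of these types. We have not proved it for all of them.
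\end{rmk}

To conclude, we point out that \cite[Theorem 2.4]{AL} also allows twists $B$ whose inverse is not nef, for instance $B=L^c$ with $0<c<a$. Lemma \ref{criterion} does not apply to them, and the optimal bound for such twists remains to be found.

\end{document}
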